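\documentclass[journal,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\dmin}{d_{\mathrm{min}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof that Doubly Transitive Codes \\ Achieve Capacity on Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar and Pfister proved that linear codes with doubly transitive permutation groups achieve capacity on erasure channels under bit-MAP decoding.
Their argument combines the area theorem for extrinsic information transfer functions with the sharp threshold theorem for symmetric monotone boolean functions.
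This paper gives a short proof that uses neither result.
A dimension count takes the place of the area theorem.
The threshold theorem is replaced by one induction on the number of coordinates, whose step is an inequality for two bits that follows from completing a square.
The proof is self-contained, works over every finite field, and shows that the bit erasure probability decays polynomially in the blocklength.
This decay is enough to recover the block-MAP results for binary Reed-Muller and extended BCH codes as well.
\end{abstract}

\begin{IEEEkeywords}
Capacity-achieving codes, erasure channels, EXIT functions, linear codes, MAP decoding, monotone boolean functions, Reed-Muller codes.
\end{IEEEkeywords}

\section{Introduction}

Shannon's coding theorem~\cite{Shannon} guarantees that good codes exist but does not say which codes they are.
Some families, such as polar codes~\cite{Arikan}, reach capacity because they are designed for the channel.
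In 2015, Kumar and Pfister~\cite{KP} showed that, for erasures, symmetry can take the place of design.
Kudekar, Mondelli, \c{S}a\c{s}o\u{g}lu, and Urbanke~\cite{KMSU} found the same argument independently for Reed-Muller codes, and the two works were merged in~\cite{KKMPSU}.
The main theorem of~\cite{KP}, which concerns bitwise maximum a posteriori (bit-MAP) decoding, reads as follows.

\begin{theorem*}
Consider linear codes whose blocklengths tend to infinity and whose rates tend to $r\in(0,1)$.
If every code has a doubly transitive permutation group, then the bit-MAP erasure probability tends to zero at every channel erasure probability $p<1-r$.
\end{theorem*}

The purpose of this article is to prove this theorem from first principles in about a page.
For a code of length $N$ and rate $R<1-p$, we obtain the explicit bound
\begin{equation*}
  P_b(p)\le \delta^{-3}(N-1)^{-\delta/3},\qquad \delta=\tfrac14(1-R-p).
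\end{equation*}

The original proof studies the extrinsic information transfer (EXIT) function $h(p)$, the probability that a bit cannot be deduced from the other received bits.
The theorem of Friedgut and Kalai~\cite{FK}, which builds on~\cite{KKL} and also follows from~\cite{Talagrand94}, shows that $h$ rises abruptly from $0$ to $1$.
The area theorem~\cite{AKtB} then locates the rise.
Most of the difficulty lies in the first of these results.
Its standard proofs use Fourier analysis and hypercontractivity, or a logarithmic Sobolev inequality~\cite{Rossignol}.

Later work has reached general symmetric channels~\cite{RP,AS} and much finer scaling on the erasure channel~\cite{Scaling} by using more of the structure of Reed-Muller codes.
In particular, Pfister~\cite{Pfister} recently gave a proof for these codes that is based on Finner's inequality and needs no Fourier analysis.
It requires a family of short punctured codes with nearly the rate of the full code.
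The theorem above makes no such assumption.

Our approach is to run the channel at two erasure probabilities $s<t$ with nested erasure patterns.
The two decoding failures then have covariance $h(s)(1-h(t))$.
We bound this covariance by conditioning on one coordinate at a time, and a dimension count shows that $1-h(t)$ is not small.
It follows that $h(s)$ is small.

Several ingredients have a history.
The use of $h$, and the observation that double transitivity equalizes influences, come from~\cite{KP,KMSU}.
Nested patterns define the directed noise operator, whose hypercontractivity was studied by Abdullah and Venkatasubramanian~\cite{AV}.
Lifshitz~\cite{Lifshitz} and Keevash, Lifshitz, Long, and Minzer~\cite{KLLM} derived sharp thresholds from this operator by Fourier methods, and theirs is the closest earlier approach to Section~\ref{sec:threshold}.
Induction on coordinates is a standard tool for both correlation inequalities~\cite{Talagrand96} and two-function hypercontractivity~\cite{ODonnell}.
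What we have not seen elsewhere is the short proof of Lemma~\ref{lem:two} and its direct use in the covariance induction of Theorem~\ref{thm:cov}.

Section~\ref{sec:prelim} sets up the decoding problem, and Section~\ref{sec:threshold} proves the theorem.
Section~\ref{sec:apps} and the appendix treat specific codes and block decoding; the main proof does not depend on them.
Section~\ref{sec:discussion} compares the result with earlier work, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\C$ is a linear code of length $N\ge2$, dimension $K$, and rate $R=K/N$ over a finite field $\F$.
Code symbols are called bits whatever the field.
We use the following conventions.
\begin{itemize}
\item $[N]=\{1,\dots,N\}$, and $\log$ is the natural logarithm.
\item The support of a subspace $V\subseteq\F^N$, written $\supp V$, is the set of positions at which some vector of $V$ is non-zero.
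\item $U_1,U_2,\dots$ are independent and uniform on $[0,1]$, and $A_p=\{j: U_j\le p\}$, where $j$ ranges over the index set in use.
Thus $A_p$ is the erasure pattern of a memoryless channel with erasure probability $p$, and $A_s\subseteq A_t$ for $s\le t$.
\item A boolean function $f$ on the subsets of $[M]$ is \emph{monotone} if $A\subseteq B$ implies $f(A)\le f(B)$.
Constant functions are allowed.
\end{itemize}

\subsection{Bit and Block Erasure Probability}

For $A\subseteq[N]$, let $V(A)$ be the space of codewords that vanish outside $A$.
When the positions in $A$ are erased, the codewords consistent with the channel output form a coset of $V(A)$.
Hence the bit-MAP decoder fails exactly on the positions in $\supp V(A)$, and the block-MAP decoder fails exactly when $V(A)\ne\{0\}$.
The bit and block erasure probabilities are therefore
\begin{align*}
  P_b(p)&=\tfrac1N\,\E\,|\supp V(A_p)|,\\
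  P_B(p)&=\Pr\big(V(A_p)\ne\{0\}\big).
\end{align*}
A non-zero subcode has support of size at least the minimum distance $\dmin$, so
\begin{equation}
  \label{eq:dmin}
  P_B(p)\le (N/\dmin)\,P_b(p).
\end{equation}

\subsection{EXIT Functions and Influences}

Let $f_i(A)=1$ if $i\in\supp V(A\cup\{i\})$, and $f_i(A)=0$ otherwise.
This function is monotone and does not depend on whether $i\in A$.
The EXIT functions are
\begin{equation*}
  h_i(p)=\E f_i(A_p),\qquad h(p)=\frac1N\sum_{i=1}^N h_i(p).
\end{equation*}
They are non-decreasing polynomials from $[0,1]$ to $[0,1]$.
Decoding of bit $i$ fails when $i\in A_p$ and $f_i(A_p)=1$, and these events are independent.
Thus $P_b(p)=p\,h(p)$.

The next bound is all that we need in place of the area theorem.
Chain-rule bounds serve the same purpose in~\cite{AS,Pfister}.

\begin{proposition}
\label{prop:rate}
For $0\le p\le1$, we have $(1-p)h(p)\le R$.
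\end{proposition}
\begin{IEEEproof}
Let $S=\{i\notin A_p: f_i(A_p)=1\}$.
For each $i\in S$, some codeword is non-zero at $i$ and zero at all other unerased positions.
These codewords are linearly independent, so $|S|\le K$.
On the other hand, $\E|S|=N(1-p)h(p)$.
\end{IEEEproof}

For a monotone boolean function $f$ on the subsets of $[M]$, the \emph{influence} of $j$ is
\begin{equation*}
  I_j^{(p)}(f)=\E\big[f(A_p\cup\{j\})-f(A_p\setminus\{j\})\big]\in[0,1].
\end{equation*}
If each $j$ is given its own erasure probability $p_j$, then the mean of $f$ is affine in $p_j$, with slope equal to the influence of $j$.
The chain rule therefore gives the Margulis-Russo formula~\cite{Margulis,Russo}
\begin{equation}
  \label{eq:russo}
  \frac{d}{dp}\,\E f(A_p)=\sum_{j=1}^M I_j^{(p)}(f).
\end{equation}

\subsection{Permutations of Linear Codes}

The permutation group of $\C$ consists of the permutations of $[N]$ that map $\C$ onto itself.
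It is \emph{doubly transitive} if it can send any ordered pair of distinct positions to any other such pair.

\begin{proposition}
\label{prop:sym}
Let the permutation group of $\C$ be doubly transitive.
Put $M=N-1$ and view $f=f_N$ as a function on the subsets of $[M]$.
Then $\E f(A_p)=h(p)$, and $I_j^{(p)}(f)=h'(p)/M$ for every $j\in[M]$.
\end{proposition}
\begin{IEEEproof}
Each $\pi$ in the group satisfies $f_{\pi(i)}(\pi(A))=f_i(A)$ and preserves the law of $A_p$.
By transitivity, all the $h_i$ are equal.
The permutations that fix $N$ preserve $f$ and act transitively on $[M]$, so all the influences of $f$ are equal.
Their sum is $h'(p)$ by~\eqref{eq:russo}.
\end{IEEEproof}

\subsection{Capacity-Achieving Codes}

\begin{definition}
Codes $\{\C_n\}$ with rates tending to $r\in(0,1)$ \emph{achieve capacity} under bit-MAP decoding if $P_b^{(n)}(p)\to0$ for each $p\in[0,1-r)$.
They do so under block-MAP decoding if the same holds for $P_B^{(n)}(p)$.
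\end{definition}

\section{Sharp Thresholds for Monotone Boolean Functions via Nested Erasure Patterns}
\label{sec:threshold}

In the next two statements, $0<s<t<1$ and $0<\delta\le t-s$.
We set
\begin{equation*}
  \eta=\frac{\delta}{2+\delta},\qquad \theta=\frac{1+\eta}{2}.
\end{equation*}
Let $U$ be uniform on $[0,1]$, and let $\xi$ and $\zeta$ be the indicators of $U\le s$ and $U\le t$.
These two bits record whether a single position is erased in each of the two patterns.

With exponent $1/2$, the following lemma would be the Cauchy-Schwarz inequality.
Because $\xi$ and $\zeta$ sometimes differ, the exponent can be raised.

\begin{lemma}
\label{lem:two}
If $F\ge0$ is a function of $\xi$ and $G\ge0$ is a function of $\zeta$, then
\begin{equation*}
  \E\big[(FG)^\theta\big]\le(\E F\cdot\E G)^\theta .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
If either mean is zero, then both sides vanish, so we may scale to $\E F=\E G=1$.
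Choose $a,b\ge0$ so that $F=a^2$ when $\xi=0$ and $G=b^2$ when $\zeta=1$.
At least one of these two events always occurs, so $(F-a^2)(G-b^2)=0$.
Taking expectations,
\begin{equation*}
  \E[FG]=a^2+b^2-a^2b^2=1+(a-b)^2-(1-ab)^2 .
\end{equation*}
Both events occur with probability $t-s\ge\delta$, so
\begin{equation*}
  \E\sqrt{FG}=1-\tfrac12\E\big(\sqrt F-\sqrt G\big)^2\le1-\tfrac{\delta}{2}(a-b)^2 .
\end{equation*}
The weighted AM-GM inequality gives $z^\theta\le\eta z+(1-\eta)\sqrt z$ for $z\ge0$.
Hence
\begin{equation*}
  \E\big[(FG)^\theta\big]\le1+\Big(\eta-(1-\eta)\tfrac\delta2\Big)(a-b)^2=1 ,
\end{equation*}
by the choice of $\eta$.
\end{IEEEproof}

\begin{theorem}
\label{thm:cov}
For monotone boolean functions $f$ and $g$ on the subsets of $[M]$,
\begin{equation*}
  \Cov\big(f(A_s),g(A_t)\big)\le\sum_{j=1}^M\Big(I_j^{(s)}(f)\,I_j^{(t)}(g)\Big)^\theta .
\end{equation*}
\end{theorem}
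\begin{IEEEproof}
We use induction on $M$.
Both sides are zero for $M=0$.
For $M\ge1$, take $U=U_M$ in the definition of $\xi$ and $\zeta$, and put $X=f(A_s)$ and $Y=g(A_t)$.
Then
\begin{equation*}
  \Cov(X,Y)=\E\Cov(X,Y|U)+\Cov\big(\E[X|U],\E[Y|U]\big).
\end{equation*}

Given $U$, the functions $f$ and $g$ restrict to monotone functions $f^\xi$ and $g^\zeta$ of the first $M-1$ coordinates.
For $j<M$, the influences $F_j=I_j^{(s)}(f^\xi)$ and $G_j=I_j^{(t)}(g^\zeta)$ have means $I_j^{(s)}(f)$ and $I_j^{(t)}(g)$.
By the induction hypothesis and Lemma~\ref{lem:two}, the first term is at most
\begin{equation*}
  \sum_{j<M}\E\big[(F_jG_j)^\theta\big]\le\sum_{j<M}\Big(I_j^{(s)}(f)\,I_j^{(t)}(g)\Big)^\theta .
\end{equation*}

Up to additive constants, $\E[X|U]$ equals $\xi I_M^{(s)}(f)$ and $\E[Y|U]$ equals $\zeta I_M^{(t)}(g)$.
The second term is therefore
\begin{equation*}
  \Cov(\xi,\zeta)\,I_M^{(s)}(f)\,I_M^{(t)}(g)\le\Big(I_M^{(s)}(f)\,I_M^{(t)}(g)\Big)^\theta ,
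\end{equation*}
since all three factors lie in $[0,1]$ and $\theta<1$.
\end{IEEEproof}

For a doubly transitive code, the sum in Theorem~\ref{thm:cov} has $M$ terms, each of order $M^{-1-\eta}$ when $s$ and $t$ are well chosen.
This gives the main result.

\begin{theorem}
\label{thm:main}
Let the permutation group of $\C$ be doubly transitive, let $0\le p<1-R$, and put $\delta=(1-R-p)/4$.
Then
\begin{equation}
  \label{eq:main}
  P_b(p)\le h(p)\le\delta^{-3}(N-1)^{-\delta/3}.
\end{equation}
Consequently, any sequence of such codes with $N_n\to\infty$ and rates tending to $r\in(0,1)$ achieves capacity under bit-MAP decoding.
\end{theorem}
\begin{IEEEproof}
Since $0\le h\le1$, the mean value theorem provides
\begin{equation*}
  s\in(p,\,p+\delta),\qquad t\in(p+2\delta,\,p+3\delta)
\end{equation*}
with $h'(s)\le1/\delta$ and $h'(t)\le1/\delta$.
Take $f$ and $M$ from Proposition~\ref{prop:sym}.
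Every influence of $f$ at $s$ or at $t$ is then at most $1/(\delta M)$.

Monotonicity gives $f(A_s)f(A_t)=f(A_s)$, so the covariance of $f(A_s)$ and $f(A_t)$ is $h(s)(1-h(t))$.
As $t-s\ge\delta$, Theorem~\ref{thm:cov} with $g=f$ yields
\begin{equation*}
  h(s)\big(1-h(t)\big)\le M(\delta M)^{-1-\eta}\le\delta^{-2}M^{-\delta/3},
\end{equation*}
where we used $\delta\le1$ and $\delta/3\le\eta\le1$.
By Proposition~\ref{prop:rate},
\begin{equation*}
  1-h(t)\ge\frac{1-t-R}{1-t}\ge\delta .
\end{equation*}
Together with $h(p)\le h(s)$, this proves~\eqref{eq:main}.

For a sequence of codes and a fixed $p<1-r$, the values of $\delta$ tend to $(1-r-p)/4>0$.
The right side of~\eqref{eq:main} then tends to zero.
\end{IEEEproof}

\section{Applications}
\label{sec:apps}

The results in this section were first obtained in~\cite{KP}.
We show that they also follow from~\eqref{eq:main}.

\subsection{Affine-Invariant Codes}

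A code whose positions are the elements of a finite field is affine-invariant if it is preserved by every map $x\mapsto\beta x+\gamma$ with $\beta\ne0$.
One such map sends any given pair of distinct points to any other, so Theorem~\ref{thm:main} applies to these codes.

\subsection{Reed-Muller Codes}

The code $\RM(v,m)$ has length $N=2^m$ and consists of the value tables of the polynomials of degree at most $v$ on $\F_2^m$.
Invertible affine substitutions preserve degree and act doubly transitively on $\F_2^m$.
Thus Theorem~\ref{thm:main} settles bit-MAP decoding.

For block-MAP decoding, the proof in~\cite{KP} invokes a deeper threshold theorem of Bourgain and Kalai~\cite{BK}.
We instead use the supports of subcodes, following the strategy of Pfister, Sprumont, and Z\'emor~\cite{PSZ}.

\begin{theorem}
\label{thm:rm}
Any sequence $\{\RM(v_m,m)\}$ with rates tending to $r\in(0,1)$ achieves capacity under both bit-MAP and block-MAP decoding.
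\end{theorem}
\begin{IEEEproof}
The block-MAP statement is proved in the appendix.
\end{IEEEproof}

\subsection{Bose-Chaudhuri-Hocquengham Codes}

The binary primitive narrow-sense BCH code of length $2^m-1$ and designed distance $v+1$ has redundancy at most $mv$ and minimum distance at least $v+1$.
Its extension by a parity bit, of length $N=2^m$, is affine-invariant~\cite[Section 5.1]{HP}.

\begin{theorem}
Extended binary primitive narrow-sense BCH codes with $m\to\infty$ and rates tending to $r\in(0,1)$ achieve capacity under both bit-MAP and block-MAP decoding.
\end{theorem}
\begin{IEEEproof}
We have $N-K\le mv+1\le m\,\dmin$.
Hence~\eqref{eq:dmin} gives $P_B(p)\le mP_b(p)/(1-R)$.
For $p<1-r$, the bound~\eqref{eq:main} shows that $P_b(p)$ is exponentially small in $m$.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}

\subsection{Comparison with the Work of Kumar and Pfister}

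Theorem~\ref{thm:main} has the hypotheses and conclusion of the main theorem of~\cite{KP}, including its extension to non-binary fields.
At a fixed gap $\epsilon$ to capacity, both proofs give $P_b\le N^{-c\epsilon}$ for large $N$ and an absolute constant $c>0$, although our constant is smaller.

For shrinking gaps, there is a small loss.
Because of the factor $\delta^{-3}$, the bound~\eqref{eq:main} needs a gap of order $\log\log N/\log N$, while the threshold window in~\cite{KP} has width $O(1/\log N)$.
Neither proof gives block-MAP decoding for all doubly transitive codes, and we have treated block decoding only for the two binary families above.

\subsection{Relation to Hypercontractivity}

Lemma~\ref{lem:two} is a hypercontractive inequality for a single pair of bits, with an exponent that is not optimal.
Two things keep the argument short.
First, the pair $(\xi,\zeta)$ takes only three values, which is what makes $(F-a^2)(G-b^2)$ vanish.
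Second, the lemma is applied directly to the influences during the induction.
There is then no need for a separate inequality on the whole cube, a Fourier expansion, or a differential inequality for $h$.

\section{Conclusion}
\label{sec:conclusion}

Doubly transitive linear codes achieve capacity on erasure channels for elementary reasons.
Linearity keeps the EXIT function away from $1$ below capacity.
Symmetry makes decoding failures at two separated erasure probabilities nearly uncorrelated.
Since one of these failures implies the other, the rarer one must have vanishing probability.

\appendices
\section{Proof of Theorem~\ref{thm:rm}}

Wei~\cite{Wei} determined the smallest possible support of a Reed-Muller subcode of each dimension.
The following estimate is enough here.
We take $\RM(v,m)$ to be $\{0\}$ for $v<0$ and the whole space for $v\ge m$.

\begin{lemma}
\label{lem:support}
Let $\alpha\ge1$ and $\lambda=2^\alpha-1$.
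If $V$ is a subspace of $\RM(v,m)$ and $w=|\supp V|$, then $\dim V\le\lambda^{v-m}w^\alpha$.
\end{lemma}
\begin{IEEEproof}
We use induction on $m$.
The claim is clear for $v<0$, and for $v\ge m$ it follows from $\dim V\le w$.
These cases include $m=0$.

Otherwise, let the support have $w_0$ points with $x_m=0$ and $w_1$ points with $x_m=1$.
Replacing $x_m$ by $x_m+1$ if necessary, assume $w_0\le w_1$.
Restriction to $x_m=0$ maps $V$ onto a subspace of $\RM(v,m-1)$ with support of size $w_0$.
The kernel consists of polynomials $x_mQ(x_1,\dots,x_{m-1})$ with $\deg Q\le v-1$.
It is thus a copy of a subspace of $\RM(v-1,m-1)$ with support of size at most $w_1$.
By induction,
\begin{equation*}
  \dim V\le\lambda^{v-m}\big(\lambda w_0^\alpha+w_1^\alpha\big)\le\lambda^{v-m}(w_0+w_1)^\alpha .
\end{equation*}
The last step holds because $(w_0+y)^\alpha-y^\alpha$ is non-decreasing in $y$ and equals $\lambda w_0^\alpha$ at $y=w_0$.
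\end{IEEEproof}

Fix $0<p<p'<1-r$.
By~\eqref{eq:main}, there is a $c\in(0,1)$ such that $P_b(p')\le N^{-2c}$ for large $m$.
By Markov's inequality, except with probability at most $N^{-c}$,
\begin{equation}
  \label{eq:small}
  |\supp V(A_{p'})|\le N^{1-c}.
\end{equation}

The rate of $\RM(v_m,m)$ is the probability that a $\mathrm{Binomial}(m,1/2)$ variable is at most $v_m$.
Since it tends to $r\in(0,1)$, Chebyshev's inequality gives $v_m=m/2+O(\sqrt m)$.
Take $\alpha=1+\gamma$ in Lemma~\ref{lem:support}, so that $\log_2\lambda=2\gamma+O(\gamma^2)$ as $\gamma\to0$.
Every subcode $V$ with support of size $w$, where $0<w\le N^{1-c}$, then satisfies
\begin{equation*}
  \frac{\dim V}{w}\le N^{\gamma(1-c)}\lambda^{v_m-m}=N^{-c\gamma+O(\gamma^2)+o(1)} .
\end{equation*}
Fix $\gamma>0$ small enough that the right side is at most $N^{-\kappa}$ for large $m$, where $\kappa=c\gamma/2$.

Now start from a pattern $A_{p'}$ that satisfies~\eqref{eq:small}, and reveal each erased position after an independent exponential time of mean $1$.
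Let $V$ be the space of codewords supported on the positions still erased.
While $\dim V=k\ge1$, its support contains at least $kN^\kappa$ positions.
Revealing one of them lowers the dimension by one, and revealing any other position leaves $V$ unchanged.
By memorylessness, the expected time until $V=\{0\}$ is at most
\begin{equation*}
  \sum_{k=1}^N\frac{1}{kN^\kappa}\le\frac{1+\log N}{N^\kappa}.
\end{equation*}
When the process starts from an unconditioned $A_{p'}$, the pattern at time $\log(p'/p)$ has the law of $A_p$.
A second use of Markov's inequality therefore gives
\begin{equation*}
  P_B(p)\le N^{-c}+\frac{1+\log N}{N^\kappa\log(p'/p)}\longrightarrow0 .
\end{equation*}
Since $P_B(0)=0$, this completes the proof.

\end{document}
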